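\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}_2}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pro}{{\mathcal P}(\overline\Omega)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Displacement convexity with a sharp defect]{Displacement convexity with a
sharp defect for semidiscrete nonlinear Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


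\begin{abstract}
Finite-volume discretizations of nonlinear Fokker-Planck equations with confinement
and interaction are shown to satisfy the evolution variational inequality in the
Wasserstein distance, with the convexity constant $\lambda$ of the continuous entropy
and an explicit defect. The result holds on unstructured meshes in any dimension and
for all bounded initial densities. For the diffusion $\Delta\rho^\alpha$, it gives
convergence of order one if $d/(d+1)<\alpha<2$ and of order $\alpha/(2\alpha-2)$ if
$\alpha>2$, uniformly in time if $\lambda>0$. Both orders are optimal. The main idea
is to absorb the consistency error into the remainder of McCann's convexity
inequality.
\end{abstract}

\maketitle

\section{Introduction}

A functional $\en$ on the space of probability measures is displacement
$\lambda$-convex, in the sense of McCann \cite{Mcc97}, if it is $\lambda$-convex along
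the geodesics of the quadratic Wasserstein distance $\W$. For the gradient flow
$\rho(t)$ of $\en$, this property takes the form of the evolution variational
inequality
\begin{equation}\label{1.evi}
  \frac12\frac{d}{dt}\W(\rho(t),\nu)^2 + \frac{\lambda}{2}\W(\rho(t),\nu)^2
  \le \en(\nu)-\en(\rho(t))\quad\mbox{for all }\nu,
\end{equation}
and conversely, the existence of such a flow forces $\lambda$-convexity \cite{DaSa08}.
Uniqueness, contraction, and exponential equilibration all follow from \eqref{1.evi};
see \cite{AGS08,CMV06,Ott01}.

Carrillo, J\"ungel, and Santos \cite{CJS16} asked how much of this structure survives
a discretization in space. We give a quantitative answer for a class of standard
finite-volume schemes: inequality \eqref{1.evi} survives with the same distance, the
same entropy, and the same $\lambda$, up to a defect whose order we determine. We first
recall what is known.

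Gradient structures on finite state spaces were found by Maas \cite{Maa11}, Mielke
\cite{Mie13}, and Chow et al.\ \cite{CHLZ12}. In the corresponding discrete metrics,
the entropy is convex for the heat equation on lattices \cite{ErMa12}, and uniformly
$\lambda$-convex for one-dimensional linear Fokker-Planck equations \cite{Mie13}.
Nonlinear diffusion behaves differently. Erbar and Maas \cite{ErMa14} proved that
convexity fails for the discrete quadratic porous-medium equation, and the modulus
tends to $-\infty$ under mesh refinement (see the discussion in \cite{MRS25}). The
authors of \cite{CJS16} recovered convexity in one dimension for concave diffusion
functions by passing to a nonlinear mobility and a nonstandard entropy. In the presence
of a potential, their constant depends on the discrete gradient of the state. Convexity
up to an error depending on the mesh size goes back to Bonciocat and Sturm
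\cite{BoSt09}; it concerns the entropy alone and not the numerical flow.

For degenerate diffusion, the convergence of finite-volume schemes is usually shown by
compactness, without a rate \cite{BCMS20,Bes12,HMS26}. Rates in transportation
distances are available when the diffusion is absent or linear. Delarue, Lagouti\`ere,
and Vauchelet \cite{DLV20} obtained order $1/2$ for the aggregation equation, and
Navarro-Fern\'andez and Schlichting \cite{NaSc22} obtained order one for linear
advection-diffusion equations. For degenerate diffusion without drift, finite elements
are essentially of first order in the $H^{-1}$ norm \cite{RuWa96}, which does not
control $\W$ linearly near vacuum. For degenerate diffusion with convection, Karlsen,
Risebro, and Storr{\o}sten \cite{KRS16} proved the $L^1$ rate $2/(19+d)$ on Cartesian
grids.

In this paper, we consider the equation
\begin{equation}\label{1.fp}
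  \pa_t\rho = \diver\big(\na\phi(\rho)+\rho\na(V+W*\rho)\big),\quad x\in\Omega,\ t>0,
\end{equation}
in a bounded convex domain $\Omega\subset\R^d$ with no-flux boundary conditions. It is
the Wasserstein gradient flow of the entropy
\begin{equation}\label{1.en}
  \en(\rho)=\int_\Omega\Big(U(\rho)+\rho V+\frac12\rho\,W*\rho\Big)dx,
  \quad\mbox{where } U(s)=s\int_1^s\frac{\phi(z)}{z^2}dz.
\end{equation}
The drift in \cite{CJS16} has the mobility $\phi(\rho)$ instead of $\rho$; the two
models agree if there is no potential or if $\phi$ is linear. On a mesh of size $h$ with
cells $K$, centers $x_K$, and transmissibilities $a_{KL}$, we study the schemes
\begin{equation}\label{1.fv}
  |K|\pa_t\rho_K=\sum_{L\sim K}a_{KL}J\big(\rho_K,\rho_L,\Phi(x_L)-\Phi(x_K)\big),
  \quad \Phi=V+\sum_L|L|\rho_LW(\cdot-x_L).
\end{equation}
Voronoi, Delaunay, and Cartesian meshes are allowed. The function $J$ may be the
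classical upwind flux, the Scharfetter-Gummel flux, or a limited version of the
Erbar-Maas flux that makes \eqref{1.fv} a discrete gradient flow.

Our main result, Theorem \ref{thm.main}, states that a local average of the solution
$\rho^h$ to \eqref{1.fv} satisfies \eqref{1.evi} up to a defect whose size per unit time
is measured by
\begin{equation}\label{1.eps}
  \eps_h = h^2+\int_0^1\frac{h^2s}{hs+\phi(s)}ds.
\end{equation}
The initial density only needs to be bounded, so vacuum and free boundaries are
included. For $\phi(s)=s^\alpha$, it follows that
\begin{equation}\label{1.rate}
  \W(\rho^h(t),\rho(t))\le C\begin{cases}
  h & \mbox{if } d/(d+1)<\alpha<2,\\
  h|\log h|^{1/2} & \mbox{if }\alpha=2,\\
  h^{\alpha/(2\alpha-2)} & \mbox{if }\alpha>2,
  \end{cases}
\end{equation}
on bounded time intervals, and for all $t>0$ if $\lambda>0$. Thus the order is always
larger than the value $1/2$ of pure transport. The exponents are optimal: for
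$\alpha>2$, no flux in our class does better (Proposition \ref{prop.sharp}). On
Cartesian grids and without drift, the order is one for every $\alpha>1-1/d$, uniformly
in time (Theorem \ref{thm.pme}).

We do not claim exact convexity in a discrete metric. The range
$1-1/d\le\alpha\le d/(d+1)$ remains open in \eqref{1.rate}, and we do not know whether
the logarithm for $\alpha=2$ is necessary.

Error estimates from perturbed variational inequalities are classical for time
discretizations \cite{AGS08,NSV00}. For a space discretization, the difficulty is that
the scheme has to be tested with a Kantorovich potential, whose Hessian is only a
measure. We control this Hessian by the remainder in McCann's inequality, a quantity
that was used in \cite{BGG12} to study long-time behavior. The remainder grows only
linearly, so it absorbs the consistency error only if the discrete pressure varies
slowly from cell to cell. We enforce this by averaging with a random walk on the mesh.
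The average commutes with the discrete Laplacian and moves mass by a distance $O(h)$.

The paper is structured as follows. In Section \ref{sec.dc}, we define the defect and
reduce its estimate to an inequality for smooth convex functions. Section \ref{sec.pme}
treats the porous-medium equation on a Cartesian grid, where the proof is short. The
main theorem and its optimality are proved in Section \ref{sec.nfp}. The averaging
operator is constructed in Appendix \ref{sec.aver}, and Appendix \ref{sec.apriori}
contains the a priori estimates.


\section{Displacement convexity}\label{sec.dc}

We impose the following assumptions throughout the paper.
\begin{itemize}
\item[(A1)] The set $\Omega\subset\R^d$ is bounded, open, and convex.
\item[(A2)] The function $\phi\in C([0,\infty))\cap C^1((0,\infty))$ is positive on
$(0,\infty)$, and there are exponents $1-1/d<m_0<1<m_1$ such that
$m_0\phi(s)\le s\phi'(s)\le m_1\phi(s)$ for $s>0$.
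\item[(A3)] We have $V,W\in C^2(\R^d)$, $W$ is even, $D^2V\ge\lambda_V$ in $\Omega$, and
$D^2W\ge\lambda_W$ in $\Omega-\Omega$. We set $\lambda=\lambda_V+\min\{\lambda_W,0\}$.
\end{itemize}
By (A2), $\phi(0)=0$, and $\phi(r)/\phi(s)$ lies between $(r/s)^{m_0}$ and
$(r/s)^{m_1}$ for all $r,s>0$. In particular,
\begin{equation}\label{2.phi}
  m_0\frac{s-r}{s}\le\frac{\phi(s)-\phi(r)}{\phi(s)}\le m_1\frac{s-r}{s}
  \quad\mbox{for }0\le r<s.
\end{equation}

We extend \eqref{1.en} from densities to the set $\Pro$ of probability measures by
taking the lower semicontinuous envelope. This functional is $\lambda$-convex along
generalized geodesics. Hence, for every $\rho_0\in\Pro$, there is a unique curve
$\rho(t)$ starting at $\rho_0$, continuous on $[0,\infty)$ and locally Lipschitz on
$(0,\infty)$, that satisfies \eqref{1.evi}
\cite[Section~9.3 and Theorem~11.2.1]{AGS08}. We call it the solution to \eqref{1.fp}.

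\begin{definition}[Defect]\label{def}
Let $\mu\in C^1([0,\infty);L^\infty(\Omega))$ be a curve of probability densities and
let $r_1,r_2\ge0$ be continuous functions of time. We say that $\mu$ satisfies
\eqref{1.evi} with defect $(r_1,r_2)$ if, for every $\nu\in\Pro$ and a.e.\ $t>0$,
\begin{equation}\label{2.def}
  \frac12\frac{d}{dt}\W(\mu,\nu)^2+\frac\lambda2\W(\mu,\nu)^2
  \le\en(\nu)-\en(\mu)+r_1+r_2\W(\mu,\nu).
\end{equation}
\end{definition}

We call $\psi\in C^\infty(\R^d)$ \emph{admissible} if $|x|^2/2-\psi$ is convex and its
gradient takes values in $\overline\Omega$, and we write $A=I-D^2\psi\ge0$. Since
$\Omega$ is convex, every admissible function satisfies
\begin{equation}\label{2.adm}
  \pa_n\psi\ge0\ \mbox{ on }\pa\Omega,\qquad
  \|\na\psi\|_{L^\infty(\Omega)}+\int_\Omega|D^2\psi|dx\le C(\Omega),
\end{equation}
where $n$ is the exterior normal. The last bound follows from $|A|\le\tr A$ and the
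divergence theorem. For a symmetric matrix $A\ge0$ with eigenvalues $a_i$, we define
$$
  j(A)=N\big((\det A)^{1/N}-1\big),\quad G(A)=\sum_{i=1}^d(\sqrt{a_i}-1)^2,
  \quad\mbox{where }N=\frac{1}{1-m_0}>d.
$$
The following criterion rests on the tangent form of McCann's inequality; compare
\cite{CGH04}.

\begin{proposition}\label{prop}
Let $\mu$, $r_1$, $r_2$ be as in Definition \ref{def}. Assume that for all $t>0$ and
all admissible $\psi$,
\begin{equation}\label{2.crit}
  \int_\Omega\big(\psi\,\pa_t\mu+\phi(\mu)j(A)+\mu\na(V+W*\mu)\cdot\na\psi\big)dx
  \le r_1+r_2\|\na\psi\|_{L^2(\mu)}.
\end{equation}
Then $\mu$ satisfies \eqref{1.evi} with defect $(r_1,r_2)$. Moreover, if $\rho$ solves
\eqref{1.fp}, the function $y(t)=\W(\mu(t),\rho(t))^2$ satisfies
\begin{equation}\label{2.y}
  \tfrac12y'+\lambda y\le r_1+r_2\sqrt y\quad\mbox{for a.e. }t>0.
\end{equation}
\end{proposition}

\begin{proof}
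Fix $t$ and a probability density $\nu$. By Brenier's theorem, the optimal map from
$\mu=\mu(t)$ to $\nu$ is $x-\na\psi$, where $\psi$ is a Kantorovich potential and
$|x|^2/2-\psi$ is convex on $\R^d$ with gradient in $\overline\Omega$. In particular,
$\|\na\psi\|_{L^2(\mu)}=\W(\mu,\nu)$. Mollifying the convex function produces admissible
functions whose matrices $A$ converge a.e.\ to its Aleksandrov Hessian, again denoted by
$A$. Since $j\ge-N$, Fatou's lemma shows that \eqref{2.crit} holds for $\psi$.

For $s>0$, the function $z\mapsto z^NU(sz^{-N})$ has the derivative
$-Nz^{N-1}\phi(sz^{-N})$, which is nondecreasing by (A2). So the function lies above its
tangent at $z=1$, and the change of variables of \cite[Theorem~4.4]{Mcc97} gives
$$
  \int_\Omega U(\nu)dx=\int_{\{\mu>0\}}U\Big(\frac{\mu}{\det A}\Big)\det A\,dx
  \ge\int_\Omega\big(U(\mu)-\phi(\mu)j(A)\big)dx.
$$
Adding the Taylor expansions of $V$ and $W$, we obtain
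$$
  \en(\nu)-\en(\mu)\ge-\int_\Omega\big(\phi(\mu)j(A)+\mu\na(V+W*\mu)\cdot\na\psi\big)dx
  +\frac\lambda2\W(\mu,\nu)^2.
$$
By Kantorovich duality, the locally Lipschitz function
$s\mapsto\frac12\W(\mu(s),\nu)^2-\int_\Omega\psi\mu(s)dx$ is minimal at $s=t$. Hence
$\frac12\frac{d}{dt}\W(\mu,\nu)^2=\int_\Omega\psi\,\pa_t\mu\,dx$ whenever the derivative
exists. This proves \eqref{2.def} for densities. Its time-integrated form extends to all
$\nu\in\Pro$ by the definition of the envelope. Finally, we take $\nu=\rho(t)$ in
\eqref{2.def} and $\nu=\mu(t)$ in \eqref{1.evi} and add the two inequalities, using
\cite[Lemma~4.3.4]{AGS08}. This gives \eqref{2.y}.
\end{proof}

Smooth solutions to \eqref{1.fp} satisfy \eqref{2.crit} with $r_1=r_2=0$, because
$\Delta\psi+j(A)\le0$. We need the remainder in this inequality.

\begin{lemma}\label{lem.alg}
Let $\beta=\max\{1/2,d/N\}$. There are $c_N,C_N>0$, depending only on $d$ and $N$, such
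that for all symmetric $A\ge0$, with $G=G(A)$,
$$
  d-\tr A+j(A)\le-c_NG,\quad |A-I|\le G+2G^{1/2},\quad |j(A)|\le C_N(G^{1/2}+G^\beta).
$$
\end{lemma}

\begin{proof}
As a function of the eigenvalues, $\tr A-d-j(A)$ is positive except at $(1,\ldots,1)$,
by the weighted arithmetic-geometric mean inequality. Its Hessian at this point,
$(\delta_{ik}-1/N)_{i,k}$, is positive definite, and it is asymptotic to $\tr A$ at
infinity. This gives the first bound. The second one follows from
$|a-1|\le(\sqrt a-1)^2+2|\sqrt a-1|$. Finally, $|j|\le CG^{1/2}$ for $G\le1/4$ and
$|j|\le CG^{d/N}$ for $G\ge1/4$.
\end{proof}


\section{Semidiscrete porous-medium equation}\label{sec.pme}

We begin with a case in which no averaging is needed. Let $V=W=0$, and divide
$\Omega=(0,1)^d$ into cubes $K$ of side $h=1/n$. We write $L\sim K$ if two cubes share a
face, and consider
\begin{equation}\label{3.eq}
  \pa_t\rho_K=h^{-2}\sum_{L\sim K}\big(\phi(\rho_L)-\phi(\rho_K)\big),\quad
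  \rho_K(0)=h^{-d}\rho_0(K),
\end{equation}
where each point of $\overline\Omega$ is assigned to one cube. For $d=1$, this is the
scheme of \cite{CJS16} without potential, and the no-flux version of the scheme of
\cite{ErMa14}. Here and below, vectors $v=(v_K)$ are identified with piecewise constant
functions, $\rho^h=(\rho_K)$, the symbol $\sum_{KL}$ denotes the sum over all unordered
pairs of neighbors, and $\delta v=v_L-v_K$. We set $H(\rho)=\int_\Omega\rho\log\rho\,dx$.

\begin{theorem}\label{thm.pme}
Let {\rm (A2)} hold and let $\rho_0\in\Pro$. The solution $\rho^h$ to \eqref{3.eq}
satisfies \eqref{1.evi} with $\lambda=0$ and a defect $(r,0)$ such that
$\int_0^\infty r\,dt\le Ch^2H(\rho^h(0))$. Furthermore,
$$
  \sup_{t\ge0}\W(\rho^h(t),\rho(t))^2\le Ch^2\big(1+H(\rho^h(0))\big),
$$
where $C$ depends only on $d$, $m_0$, and $m_1$.
\end{theorem}

Since $H(\rho^h(0))\le\min\{H(\rho_0),d|\log h|\}$, the error is $O(h)$ for data of
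finite Boltzmann entropy and $O(h|\log h|^{1/2})$ for arbitrary measures.

\begin{proof}
Extend $p=\phi(\rho^h)$ by even reflection, and let $Q_k$ be its convolution in the
variable $x_k$ with $h^{-1}(1-|x_k|/h)_+$. Then \eqref{3.eq} reads
$\pa_t\rho^h=\sum_k\pa_k^2Q_k$, and $\pa_kQ_k=0$ for $x_k\in\{0,1\}$. For admissible
$\psi$, two integrations by parts and \eqref{2.adm} yield
$$
  \int_\Omega\psi\,\pa_t\rho^hdx\le\int_\Omega\sum_{k=1}^dQ_k(1-A_{kk})dx.
$$
On a cube $K$, the function $Q_k$ is a convex combination of $p_K$ and the neighboring
values, and the weight of $p_K$ is at least $1/2$. We claim that
\begin{equation}\label{3.pt}
  \sum_{k=1}^dQ_k(1-A_{kk})+p\,j(A)\le C\sum_{k=1}^d\big(\sqrt{Q_k}-\sqrt p\big)^2.
\end{equation}
This is clear if $p=0$. Otherwise, let $y_k=Q_k/p\ge1/2$. By Hadamard's inequality and
the weighted arithmetic-geometric mean inequality,
$$
  N(\det A)^{1/N}\le N\prod_{k=1}^dA_{kk}^{1/N}
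  \le\sum_{k=1}^dy_kA_{kk}+(N-d)\prod_{k=1}^dy_k^{-1/(N-d)}.
$$
Thus the left-hand side of \eqref{3.pt} is at most $p\Psi(y)$, where
$\Psi(y)=\sum_ky_k+(N-d)\prod_ky_k^{-1/(N-d)}-N$. This function and its gradient vanish
at $(1,\ldots,1)$, and it grows at most linearly on $[1/2,\infty)^d$. Therefore
$\Psi(y)\le C\sum_k(\sqrt{y_k}-1)^2$, which proves \eqref{3.pt}.

It follows that \eqref{2.crit} holds with $r_1=r=Ch^d\sum_{KL}(\delta\sqrt p)^2$ and
$r_2=0$. By \eqref{2.phi},
$(\delta\sqrt p)^2\le m_1\,\delta p\,\delta\rho/\max\{\rho_K,\rho_L\}$. On the other
hand, for $\eta>0$,
$$
  -\frac{d}{dt}H(\rho^h+\eta)=h^{d-2}\sum_{KL}\delta p\,\delta\log(\rho+\eta)
  \ge h^{d-2}\sum_{KL}\frac{\delta p\,\delta\rho}{\max\{\rho_K,\rho_L\}+\eta}.
$$
We integrate in time, use $H\ge0$, and let $\eta\to0$ to obtain the bound for $r$. The
error estimate follows from \eqref{2.y} and $\W(\rho^h(0),\rho_0)^2\le dh^2$.
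\end{proof}

This proof uses that the discrete Laplacian is an exact second derivative of positive
averages. No such identity is at hand on a general mesh, and the consistency error has
to be absorbed by means of Lemma \ref{lem.alg}.


\section{Semidiscrete nonlinear Fokker-Planck equations}\label{sec.nfp}

We now specify the mesh and the flux in \eqref{1.fv}. Let $0<h\le1$ and $\zeta>0$.
\begin{itemize}
\item[(A4)] There are finitely many points $x_K\in\Omega$ and weights $w_K\in[0,h^2]$
such that the cells are
$$
  K=\big\{x\in\Omega:|x-x_K|^2-w_K<|x-x_L|^2-w_L\mbox{ for all }L\neq K\big\}.
$$
They satisfy $B(x_K,\zeta h)\subset K$ and $\diam K\le h$. We write $L\sim K$ if the
face $\Gamma_{KL}=\pa K\cap\pa L$ has positive surface measure, and we assume that
$|\Gamma_{KL}|\ge\zeta h^{d-1}$ in this case.
\item[(A5)] The function $J:[0,\infty)^2\times\R\to\R$ is continuous,
$J(s,r,-q)=-J(r,s,q)$, and for $r\le s$,
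$$
  J(r,s,q)\ge\max\{rq,sq\},\qquad J(r,s,q)=\phi(s)-\phi(r)+\theta q\ \mbox{ for some }
  \theta\in[r,s].
$$
\end{itemize}

Voronoi meshes correspond to $w_K=0$. Delaunay triangulations and tensor-product grids
are obtained if $x_K$ is the circumcenter of $K$ and $w_K$ is the squared circumradius.
The regularity conditions in (A4) are those of \cite{GKM20}. The normal to $\Gamma_{KL}$
is $n_{KL}=(x_L-x_K)/|x_L-x_K|$, the number of neighbors is bounded, and
$a_{KL}=|\Gamma_{KL}|/|x_L-x_K|$ is comparable to $h^{d-2}$. We set
$$
  \langle u,v\rangle=\sum_K|K|u_Kv_K,\quad
  (\Delta_hv)_K=\frac{1}{|K|}\sum_{L\sim K}a_{KL}(v_L-v_K),\quad
  |\delta v|_K=\max_{L\sim K}|v_L-v_K|,
$$
and we denote by $v^*_K$ the maximum of $v$ over $K$ and its neighbors.

The inequality in (A5) is Osher's E-condition \cite{Osh84}, which holds for all
consistent monotone fluxes. It implies $J(0,s,q)\ge0$. Hence, by Peano's theorem and
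conservation of mass, \eqref{1.fv} has a global nonnegative solution $\rho^h=(\rho_K)$
with $\rho_K(0)=|K|^{-1}\int_K\rho_0dx$. Our results hold for any such solution.

\begin{example}\rm
The upwind flux $J=\phi(s)-\phi(r)+s\max\{q,0\}+r\min\{q,0\}$ satisfies (A5). So do the
Scharfetter-Gummel flux and its nonlinear version \cite{EFG06}, for which
$J=\phi(z)'+qz$ along a monotone profile $z$ on $[0,1]$ joining $r$ to $s$. A third
example is
$$
  J=\max\big\{rq,\ sq,\ \phi(s)-\phi(r)+\Lambda(r,s)q\big\}\ \mbox{ for }r\le s,\quad
  \Lambda(r,s)=\frac{\phi(s)-\phi(r)}{U'(s)-U'(r)},
$$
where $\Lambda$ is the mean function of \cite{ErMa14}. For $r>0$, this flux equals
$U'(s)-U'(r)+q$ times a mobility in $[r,s]$. The scheme is then a gradient system for
the natural quadrature of \eqref{1.en}.
\end{example}

\begin{theorem}\label{thm.main}
Let {\rm (A1)--(A5)} hold with $m_0>d/(d+1)$, let $\rho_0\le M_0$ be a probability
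density, and let $\eps_h$ be given by \eqref{1.eps}. There exist $h_0,C>0$, depending
only on $\Omega$, $\phi$, $V$, $W$, $\zeta$, and $M_0$, such that the following holds
for $h\le h_0$.
\begin{itemize}
\item[\rm(i)] There is a time-independent linear reconstruction $\mu$ of $\rho^h$ with
$\W(\mu(t),\rho^h(t))\le Ch$ that satisfies \eqref{1.evi} with a defect $(r,\sqrt r)$,
where
$$
  \int_t^{t+1}r(s)ds\le C\eps_h\quad\mbox{for all }t\ge0.
$$
\item[\rm(ii)] The solution $\rho$ to \eqref{1.fp} with initial datum $\rho_0$ satisfies
$$
  \W(\rho^h(t),\rho(t))\le Ce^{Ct}\eps_h^{1/2}\quad\mbox{for all }t\ge0.
$$
If $\lambda>0$, the factor $e^{Ct}$ can be omitted.
\end{itemize}
\end{theorem}

Evaluating $\eps_h$ for $\phi(s)=s^\alpha$ gives \eqref{1.rate}. If $\lambda>0$, part
(ii) and the contractivity of \eqref{1.fp} show that any two discrete solutions, possibly
on different meshes of size $h$, satisfy
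$$
  \W(\rho^h(t),\tilde\rho^h(t))\le e^{-\lambda t}\W(\rho_0,\tilde\rho_0)+C\eps_h^{1/2}.
$$
Likewise, $\rho^h(t)$ approaches the minimizer of $\en$ at the rate $\lambda$, up to the
error $C\eps_h^{1/2}$.

\begin{proof}
We verify \eqref{2.crit}. Let $R$ be the averaging operator of Lemma \ref{lem.R}, with a
parameter $\kappa\in(0,1)$ that is fixed in Steps 1 and 5 in terms of $d$, $\zeta$, and
$N$. The letter $C_0$ denotes constants that depend only on $d$ and $\zeta$. The
constants in $C$, $O(\cdot)$, and $\lesssim$ may also depend on $\kappa$ and on the data.
By Lemma \ref{lem.max}, $\rho^h\le M$ for some $M\lesssim1$. In Steps 1--5, the time is
fixed and we write $\rho$ for $\rho^h$.

\medskip\noindent{\em Step 1: Reconstruction.}
The point $x_K$ need not be the barycenter of $K$, and we correct for this as follows.
By (A4), the function $\chi$ defined by $\chi(x)=\frac12(|x-x_K|^2-w_K)$ on $K$ is
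continuous, and $|\chi|\le h^2$. The vectors
$\sigma_{KL}=n_{KL}\int_{\Gamma_{KL}}\chi$ satisfy
\begin{equation}\label{4.sigma}
  \sigma_{LK}=-\sigma_{KL},\quad|\sigma_{KL}|\le C_0h^{d+1},\quad
  \sum_{L\sim K}\sigma_{KL}=\int_K(x-x_K)dx-\int_{\pa K\cap\pa\Omega}\chi n.
\end{equation}
Let $\xi_K$ be a smooth probability density supported in $B(x_K,\zeta h)$ with
$\xi_K+h|\na\xi_K|\le C_0h^{-d}$. For a vector $v$, we define
$$
  \I v=v_K+\frac12\sum_{L\sim K}(v_K-v_L)\,\sigma_{KL}\cdot\na\xi_K\quad\mbox{on }K.
$$
Then $\I1=1$, the mean of $\I v$ over $K$ is $v_K$, and $|\I v-v_K|\le C_0|\delta v|_K$
on $K$. If $\kappa$ is small, Lemma \ref{lem.R}(i) shows that
\begin{equation}\label{4.pos}
  \tfrac12Rv\le\I Rv\le2Rv\quad\mbox{for all }v\ge0.
\end{equation}
We set
$$
  p=\phi(\rho),\qquad u=R\rho,\qquad Q=Rp,\qquad\mu=\I u.
$$
These functions are nonnegative, $u$ and $Q$ are positive, and $\mu$ is a probability
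density. Sending the mass $|K|\rho_KR_{KL}$ from $K$ to $L$ and using Lemma
\ref{lem.R}(iv), we find that $\W(\mu,\rho)\lesssim h$.

Let $\psi$ be admissible and $g_K=\int_K\xi_K\na\psi\,dx$. Integrating by parts and
using the antisymmetry of $\sigma_{KL}$, we obtain
$\int_\Omega\psi\,\I v\,dx=\langle v,\hat\psi\rangle$, where
$$
  \hat\psi_K=\frac1{|K|}\int_K\psi\,dx-\frac{1}{2|K|}\sum_{L\sim K}\sigma_{KL}\cdot(g_K+g_L).
$$
Let $q_{KL}=\Phi(x_L)-\Phi(x_K)$. The function $\Phi$ is bounded in
$C^2(\overline\Omega)$, so $|q_{KL}|\lesssim h$. By (A5), the flux equals
$\delta p+\theta_{KL}q_{KL}$ with $\theta_{KL}=\theta_{LK}$ between $\rho_K$ and
$\rho_L$. Since $R$ is self-adjoint and commutes with $\Delta_h$,
\begin{align}
  \int_\Omega\psi\,\pa_t\mu\,dx&=\langle\pa_t\rho,R\hat\psi\rangle\nonumber\\
  &=-\sum_{KL}a_{KL}\,\delta Q\,\delta\hat\psi-\sum_{KL}a_{KL}\theta_{KL}q_{KL}\,\delta\hat\psi
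  -\sum_{KL}a_{KL}\theta_{KL}q_{KL}\,\delta(R\hat\psi-\hat\psi)\nonumber\\
  &=I_1+I_2+I_3.\label{4.I}
\end{align}

\medskip\noindent{\em Step 2: Consistency.}
The convex set $\Omega_K=\Omega\cap B(x_K,3h)$ contains $K$ and its neighbors. We define
$$
  b_K=\int_{\pa K\cap\pa\Omega}\pa_n\psi\ge0,\qquad e_K=b_K+\int_{\Omega_K}|D^2\psi|dx.
$$
By \eqref{2.adm}, $\sum_Ke_K\lesssim1$. Let $\ell_K$ be the affine function with gradient
$g_K$ that has the same mean over $K$ as $\psi$. We use the Poincar\'e inequality in
$L^1(\Omega_K)$ twice, and the trace inequality
$\int_{\pa K}|f|\le C_0\int_K(h^{-1}|f|+|\na f|)dx$, which follows from the divergence
theorem for $|f|(x-x_K)$. They give
\begin{equation}\label{4.poi}
  \frac1{h^2}\int_{\Omega_K}|\psi-\ell_K|dx+\frac1h\int_{\Omega_K}|\na\psi-g_K|dx
  +\int_{\pa K}|\na\psi-g_K|\le C_0e_K.
\end{equation}
Consequently, for $L\sim K$,
\begin{equation}\label{4.g}
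  h|g_L-g_K|+\sup_{\Omega_K}|\ell_L-\ell_K|\le C_0h^{2-d}e_K.
\end{equation}
As $\pa_n\psi\ge0$ pointwise, \eqref{4.poi} also gives
$\int_{\pa K\cap\pa\Omega}|g_K\cdot n|\le C_0e_K$. We replace $g_L$ by $g_K$ in the
definition of $\hat\psi_K$ and apply \eqref{4.sigma}. This shows that
$|\hat\psi_K-\ell_K(x_K)|\le C_0h^{2-d}e_K$, and therefore
\begin{equation}\label{4.dpsi}
  \big|\hat\psi_L-\hat\psi_K-g_K\cdot(x_L-x_K)\big|\le C_0h^{2-d}(e_K+e_L).
\end{equation}
Multiplying by $a_{KL}$ and using \eqref{4.poi} once more, we arrive at
\begin{equation}\label{4.cons}
  \bigg|a_{KL}(\hat\psi_L-\hat\psi_K)-\int_{\Gamma_{KL}}\na\psi\cdot n_{KL}\bigg|
  \le C_0(e_K+e_L).
\end{equation}

\medskip\noindent{\em Step 3: The diffusion term.}
We have $\sum_{L\sim K}\int_{\Gamma_{KL}}\na\psi\cdot n_{KL}=\int_K\Delta\psi\,dx-b_K$.
Thus \eqref{4.cons} implies that $|\Delta_h\hat\psi|\le C_0h^{-d}e^*$ and
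\begin{equation}\label{4.I1}
  I_1\le\int_\Omega Q\Delta\psi\,dx-\sum_KQ_Kb_K+C_0\sum_K|\delta Q|_Ke_K.
\end{equation}

\medskip\noindent{\em Step 4: The drift terms.}
We introduce $\omega(s)=s\phi(s)/(hs+\phi(s))\le s$, with $\omega(0)=0$. Then
\begin{equation}\label{4.om}
  h(s-\omega(s))=\frac{h^2s^2}{hs+\phi(s)}\lesssim\eps_h\quad\mbox{for }0<s\le M.
\end{equation}
Indeed, for $s\le1$ we restrict the integral in \eqref{1.eps} to $(0,s)$, and for
$s\ge1$ the quotient is $O(h^2)$. We claim that
\begin{equation}\label{4.drift}
  I_2+I_3=-\int_\Omega\mu\na(V+W*\mu)\cdot\na\psi\,dx+O(\E),
\end{equation}
where
\begin{align*}
  \E&=\eps_h+h\sum_Ku_Ke_K+h^d\sum_K\gamma_K|g_K|,\\
  \gamma_K&=hu_K+|\delta\omega(\rho)|_K+h^{-1}\sum_{L\sim K}|q_{KL}||\rho_L-\rho_K|.
\end{align*}
We repeatedly use $\rho^*+R\rho^*\lesssim u$, which is Lemma \ref{lem.R}(ii).

By Lemma \ref{lem.R}(ii)--(iii) and Step 3,
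$|R\hat\psi-\hat\psi|\lesssim h^{2-d}Re^*\lesssim h^{2-d}Re$. Hence
$$
  |I_3|\lesssim h^{1-d}\langle\rho^*,Re\rangle=h^{1-d}\langle R\rho^*,e\rangle
  \lesssim h\sum_Ku_Ke_K.
$$

We turn to $I_2$. Let $y_{KL}$ be the barycenter of $\Gamma_{KL}$. By \eqref{4.g} and
\eqref{4.dpsi},
$$
  \hat\psi_L-\hat\psi_K=g_K\cdot(y_{KL}-x_K)-g_L\cdot(y_{KL}-x_L)+O\big(h^{2-d}(e_K+e_L)\big),
$$
and so
$$
  I_2=-\sum_K\sum_{L\sim K}a_{KL}q_{KL}\theta_{KL}\,g_K\cdot(y_{KL}-x_K)+O(\E).
$$
Here we replace $\theta_{KL}$ by $\rho_K$, and we insert
$a_{KL}q_{KL}=|\Gamma_{KL}|\na\Phi(x_K)\cdot n_{KL}+O(h^d)$. Both errors are bounded by
$Ch^d\sum_K\gamma_K|g_K|$. Since $\int_{\pa K}(v\cdot n)(x-x_K)=|K|v$ for $v\in\R^d$, it
follows that
\begin{equation}\label{4.I2}
  I_2=-\langle\rho,z\rangle+O\bigg(h\int_{\pa\Omega}\rho|g|\bigg)+O(\E),\quad
  \mbox{where }z_K=\na\Phi(x_K)\cdot g_K.
\end{equation}

By \eqref{4.om} and $|g|\lesssim1$, we may replace $\rho$ by $\omega(\rho)$ in the
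boundary term at the cost $O(\eps_h)$. Every vector $v\ge0$ satisfies
$\int_{\pa\Omega}v\lesssim\int_\Omega v\,dx+h^{d-1}\sum_{KL}|\delta v|$; apply the
divergence theorem on each cell to $v_K(x-x_0)$ with a fixed $x_0\in\Omega$. For
$v=\omega(\rho)|g|$, estimate \eqref{4.g} gives
$$
  |v_L-v_K|\lesssim|\delta\omega(\rho)|_K|g_K|+h^{1-d}u_Ke_K.
$$
Therefore the boundary term in \eqref{4.I2} is $O(\E)$.

Next, $h^2|\Delta_hz|_K\lesssim|\delta z|_K\lesssim h|g_K|+h^{1-d}e_K$, so that Lemma
\ref{lem.R}(iii) yields
$$
  |\langle\rho-u,z\rangle|=|\langle\rho,z-Rz\rangle|\lesssim\langle u,h^2|\Delta_hz|\rangle
  \lesssim\E.
$$
Finally, $\W(\mu,\rho)\lesssim h$ implies that $|\na(V+W*\mu)-\na\Phi(x_K)|\lesssim h$ on
$K$. Together with $\int_K\mu\,dx=|K|u_K$, $\mu\le2u$, and \eqref{4.poi}, this shows that
$\langle u,z\rangle=\int_\Omega\mu\na(V+W*\mu)\cdot\na\psi\,dx+O(\E)$. The claim
\eqref{4.drift} is proved.

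We define the dissipation
\begin{equation}\label{4.D}
  D=h^d\sum_{KL}\bigg((\delta\sqrt p)^2
  +\frac{(\delta\omega(\rho))^2+h^{-2}q_{KL}^2(\delta\rho)^2}{\rho_K+\rho_L}\bigg),
\end{equation}
with the convention $0/0=0$. Since $\rho^*\lesssim u\le2\mu$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{4.CS}
  h^d\sum_K\gamma_K|g_K|\le\bigg(h^d\sum_K\frac{\gamma_K^2}{u_K}\bigg)^{1/2}
  \bigg(h^d\sum_Ku_K|g_K|^2\bigg)^{1/2}\lesssim(h^2+D)^{1/2}\|\na\psi\|_{L^2(\mu)}.
\end{equation}

\medskip\noindent{\em Step 5: Absorption.}
Let $X$ denote the left-hand side of \eqref{2.crit}. By \eqref{4.I}, \eqref{4.I1},
\eqref{4.drift}, and \eqref{4.CS},
\begin{align}
  X&\le\int_\Omega\big(Q\Delta\psi+\phi(\mu)j(A)\big)dx-\sum_KQ_Kb_K
  +\sum_K\big(C_0|\delta Q|_K+Chu_K\big)e_K\nonumber\\
  &\phantom{xx}{}+C\eps_h+C(h^2+D)^{1/2}\|\na\psi\|_{L^2(\mu)}.\label{4.X}
\end{align}
We infer from \eqref{4.om} that $h\rho\lesssim\eps_h+(\eps_hp)^{1/2}$. Applying $R$ and
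Jensen's inequality gives $hu\lesssim\eps_h+(\eps_hQ)^{1/2}$. If
$C(\eps_hQ_K)^{1/2}>\kappa Q_K$, then $Q_K\lesssim\eps_h$. Hence the coefficient of $e_K$
in \eqref{4.X} is at most $C\eps_h+E_K$, where
$$
  E_K=C_0|\delta Q|_K+\min\big\{\kappa Q_K,\,C(\eps_hQ_K)^{1/2}\big\}\le C_0\kappa Q_K
$$
by Lemma \ref{lem.R}(i). The contribution of $C\eps_h$ is $O(\eps_h)$, since
$\sum_Ke_K\lesssim1$.

Let $\bar E=\sum_KE_K1_{\Omega_K}$. The sets $\Omega_K$ have bounded overlap, and
$Q_K\le C_0Q$ on $\Omega_K$ by Lemmas \ref{lem.mesh}(i) and \ref{lem.R}(i). Thus
$$
  \bar E\le C_0\kappa Q,\qquad
  \int_\Omega\frac{\bar E^2}{Q}dx\lesssim\eps_h+h^d\sum_{KL}\big(\delta\sqrt Q\big)^2.
$$
We now fix $\kappa$ so small that $E_K\le Q_K$ and $\bar E\le c_NQ/4$. By the second
bound in Lemma \ref{lem.alg} and Young's inequality,
$$
  \sum_KE_Ke_K=\sum_KE_Kb_K+\int_\Omega\bar E|A-I|dx
  \le\sum_KQ_Kb_K+\int_\Omega\Big(\frac{c_N}{2}QG(A)+C\frac{\bar E^2}{Q}\Big)dx.
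$$
So the boundary terms in \eqref{4.X} cancel. Let $Y=|\phi(\mu)/Q-1|$. Since
$\Delta\psi=d-\tr A$, the other two bounds in Lemma \ref{lem.alg} and Young's inequality
give
\begin{align*}
  Q\Delta\psi+\phi(\mu)j(A)+\frac{c_N}{2}QG(A)
  &\le Q\Big(Y|j(A)|-\frac{c_N}{2}G(A)\Big)\\
  &\lesssim Q\big(Y^2+Y^{1/(1-\beta)}\big).
\end{align*}
By Lemma \ref{lem.comm}, the integral of the right-hand side and the sum
$h^d\sum_{KL}(\delta\sqrt Q)^2$ are both $O(D)$. We conclude that
$$
  X\le r+\sqrt r\,\|\na\psi\|_{L^2(\mu)},\quad\mbox{where }r=C(\eps_h+D).
$$

\medskip\noindent{\em Step 6: Conclusion.}
Proposition \ref{prop} and Lemma \ref{lem.diss} prove (i). Let now $\rho$ be the solution
to \eqref{1.fp}. The function $y=\W(\mu,\rho)^2$ satisfies $y(0)\lesssim h^2$ and, by
\eqref{2.y}, $y'\le Cy+Cr$. If $\lambda>0$, we even have $y'\le-\lambda y+Cr$. Part (ii)
follows from Gronwall's lemma and (i).
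\end{proof}

The order one cannot be improved in the class of bounded data. If $\rho_0$ is
concentrated on the left half of each cell of a uniform grid, then
$\W(\rho^h(0),\rho_0)\ge ch$ with $c>0$. The loss of order for $\alpha>2$ has a dynamical
origin. At densities below $h^{1/(\alpha-1)}$, the numerical viscosity exceeds the
physical one and destroys structures of width $\sqrt h$.

\begin{proposition}\label{prop.sharp}
Let $d=1$, $\phi(s)=s^\alpha$ with $\alpha>2$, $V(x)=-x$, and $W=0$. There are an
interval $\Omega$ and $c,M_0>0$ with the following property. For every sufficiently fine
uniform grid, there is a probability density $\rho_0\le M_0$ such that, for every flux
satisfying {\rm (A5)},
$$
  \sup_{0\le t\le1}\W(\rho^h(t),\rho(t))\ge ch^{\alpha/(2\alpha-2)}.
$$
\end{proposition}

In view of Proposition \ref{prop}, the order of the defect in Theorem \ref{thm.main}(i)
is then optimal as well.

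\begin{proof}
Let $B$ be a Barenblatt solution of unit mass to $\pa_tB=\pa_x^2B^\alpha$, shifted in
time such that it is bounded and supported in $[-b,b]$ for $0\le t\le1$. For $\ell>0$,
the function $B_\ell(t,x)=\ell^{2/(\alpha-1)}B(t,x/\ell)$ solves the same equation. We
choose $\ell=\tau\sqrt h$ with a small $\tau>0$ to be fixed, and we set
$a=\ell^{2/(\alpha-1)}$, $k=\lfloor1/(8b\ell)\rfloor$, $\Omega=(0,10+2b)$, and
$$
  \rho(t,x)=\sum_{i=0}^{k-1}B_\ell\big(t,x-t-3-(8i+2)b\ell\big)+B_{\ell_*}(t,x-t-8-b).
$$
The sum is supported in $[3,5]$ and has mass $k\ell a$, which is comparable to $a$. The
number $\ell_*\le1$ is chosen such that the total mass is one. For $t\le1$, the supports
of all terms are disjoint and stay away from $\pa\Omega$. Hence $\rho$ is a weak solution
with bounded velocity field, and it is the solution to \eqref{1.fp} by
\cite[Theorem~11.2.8]{AGS08}. Below, the constants do not depend on $\tau$, and $h$ is
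small depending on $\tau$.

By Theorem \ref{thm.main}, $\W(\rho^h,\rho)^2\lesssim h^{\alpha/(\alpha-1)}$ for $t\le1$.
The set $Z=[\frac12,\frac52]\cup[\frac{11}2,\frac{15}2]$ has distance at least $1/2$ from
the support of $\rho$. Therefore $\int_3^5\rho^hdx\lesssim a$, and the cell values
$\rho_i$ in $Z$ satisfy $\sum_Z\rho_i\lesssim h^{1/(\alpha-1)}$. In particular,
$h\sum_Z\rho_i^2\le a^2$ and $\phi(\rho_i)\lesssim h\rho_i$ in $Z$. By (A5), the fluxes
$J_i=J(\rho_i,\rho_{i+1},-h)$ satisfy $|J_i|\lesssim h(\rho_i+\rho_{i+1})$ in $Z$, and
everywhere
$$
  J_i(\rho_{i+1}-\rho_i)\ge-h\rho_i(\rho_{i+1}-\rho_i)
  =\frac h2\big((\rho_{i+1}-\rho_i)^2-(\rho_{i+1}^2-\rho_i^2)\big).
$$
Let $\eta\ge0$ be smooth, supported in $[1,7]$, and equal to one on $[2,6]$, and let
$\eta_i=\eta(x_i)$. Summation by parts gives
\begin{align*}
  \frac{d}{dt}\,\frac h2\sum_i\eta_i\rho_i^2
  &=-\frac1h\sum_iJ_i\big(\eta_i(\rho_{i+1}-\rho_i)+\rho_{i+1}(\eta_{i+1}-\eta_i)\big)\\
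  &\le-\frac12\sum_i\eta_i(\rho_{i+1}-\rho_i)^2+Ch\sum_Z\rho_i^2.
\end{align*}
Initially, $h\sum_i\eta_i\rho_i^2\lesssim a^2$. Hence
$\sum_i\eta_i(\rho_{i+1}-\rho_i)^2\lesssim a^2$ at some time $t\in[0,1]$. At this time,
the total variation of $\rho^h$ on $[3,5]$ is $O(ah^{-1/2})$.

Let $f(x)=\sin(\pi(x-t-3)/(4b\ell))$ for $0\le x-t-3\le8b\ell k$ and $f=0$ elsewhere.
Then $f\ge1/2$ on the supports of the small bumps, so $\int f\rho\,dx\gtrsim a$. Moreover,
$f$ has a primitive of size $O(\ell)$ supported in $[3,5]$, so
$|\int f\rho^hdx|\lesssim\ell ah^{-1/2}=\tau a$. We fix $\tau$ small and integrate
$|f(x)-f(y)|$ against an optimal plan. Only the pairs with $x$ or $y$ in $[3,5]$
contribute, and they have mass $O(a)$. By the Cauchy-Schwarz inequality,
$$
  a\lesssim\int_\Omega f(\rho-\rho^h)dx\lesssim\ell^{-1}a^{1/2}\W(\rho^h(t),\rho(t)).
$$
Since $\ell a^{1/2}=\ell^{\alpha/(\alpha-1)}$, this proves the claim.
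\end{proof}


\begin{appendix}
\section{Properties of the averaging operator}\label{sec.aver}

We assume (A4) and denote by $\dist(K,L)$ the distance in the graph of neighboring
cells. We use the following theorem of Delmotte \cite{Del97,Del99}; see also
\cite{Bar17}. Consider a connected graph of bounded degree with comparable edge weights.
Assume that the volume of balls is doubling, and that the variance of a function on any
ball of radius $n$ is bounded by $Cn^2$ times its Dirichlet energy on the concentric ball
of radius $Cn$. Then every nonnegative harmonic function on a ball of radius $2n$
satisfies $\max v\le C_H\min v$ on the concentric ball of radius $n$. The constant $C_H$
depends only on the constants in the hypotheses.

\begin{lemma}[Inequalities on the mesh]\label{lem.mesh}
The following statements hold with constants depending only on $\Omega$ and $\zeta$.
\begin{itemize}
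\item[\rm(i)] For $x\in K$ and $y\in L$, the numbers $1+\dist(K,L)$ and $1+|x-y|/h$ are
comparable. A ball of radius $n\ge1$ in the graph contains $O(n^d)$ cells.
\item[\rm(ii)] For $0<s\le1$ and all $v$,
$\|v\|_{L^2}^2\lesssim s^2\sum_{KL}a_{KL}(\delta v)^2+s^{-d}\|v\|_{L^1}^2$.
\item[\rm(iii)] There is $\gamma>0$ such that $|\delta v|_K\lesssim n^{-\gamma}v_K$
whenever $v\ge0$ and $\Delta_hv=0$ on the ball of radius $n\ge2$ around $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Almost every segment $[x,y]\subset\Omega$ passes from cell to cell through faces, and it
meets $O(1+|x-y|/h)$ cells by a comparison of volumes. This gives (i).

Let $g(x)$ be the sum of $|\delta v|$ over the faces within distance $2h$ of $x$. Then
$$
  |v(x)-v(y)|\le\Big(1+\frac{|x-y|}{h}\Big)\int_0^1g((1-t)x+ty)dt\quad\mbox{for a.e. }x,y.
$$
We square this inequality and integrate over $O\times O$, where $O\subset\Omega$ is
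convex. Changing the variable $x$ for $t\le1/2$ and $y$ for $t>1/2$, we obtain
\begin{equation}\label{a.poi}
  \int_O|v-v_O|^2dx\lesssim(h+\diam O)^2\sum a_{KL}(\delta v)^2,
\end{equation}
where $v_O$ is the mean over $O$ and the sum runs over the faces within distance $2h$ of
$O$. For $s\ge h$, we cover $\Omega$ by sets $\Omega\cap B(x,s)$, $x\in\Omega$, with
bounded overlap. They have measure $\gtrsim s^d$, and (ii) follows. For $s<h$, we use
$\|v\|_{L^2}^2\lesssim h^{-d}\|v\|_{L^1}^2$.

By convexity, $|\Omega\cap B(x,2s)|\le2^d|\Omega\cap B(x,s)|$ for $x\in\Omega$. Together
with (i) and \eqref{a.poi}, this verifies the hypotheses of Delmotte's theorem. (To have
an infinite graph, one may apply the same argument to the product mesh of
$\Omega\times\R$ and extend $v$ constantly.) The usual iteration of the Harnack
inequality bounds $|\delta v|_K$ by $Cn^{-\gamma}$ times the maximum of $v$ on the ball
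of radius $n/2$. This maximum is $O(v_K)$, which proves (iii).
\end{proof}

\begin{lemma}[Averaging operator]\label{lem.R}
For $\kappa\in(0,1)$, there are $h_0,\tau,C>0$, depending only on $\kappa$, $\Omega$, and
$\zeta$, with the following property. For $h\le h_0$, there is a matrix $R$ with positive
entries and $R1=1$, which is self-adjoint for $\langle\cdot,\cdot\rangle$, commutes with
$\Delta_h$, and satisfies
\begin{align*}
  {\rm(i)}\quad&|\delta Rv|_K\le\kappa(Rv)_K\ \mbox{ for }v\ge0,&
  {\rm(ii)}\quad&v^*+Rv^*\le CRv\ \mbox{ for }v\ge0,\\
  {\rm(iii)}\quad&|Rv-v|\le Ch^2R|\Delta_hv|\ \mbox{ for all }v,&
  {\rm(iv)}\quad&R_{KL}\le Ce^{-\tau\dist(K,L)}.
\end{align*}
\end{lemma}

\begin{proof}
For a small $c=c(d,\zeta)>0$, the matrix $S=I+ch^2\Delta_h$ is stochastic and
self-adjoint, and $S_{KL}\ge c'(d,\zeta)>0$ if $L=K$ or $L\sim K$. Let $0<\tau\le1/3$ and
$n_0\in\N$. We define
$$
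  R=\sum_{n=0}^\infty\pi_nS^n,\quad\mbox{where }\pi_n
  \mbox{ is proportional to }e^{-\tau|n-2n_0|}\mbox{ and }\sum_{n=0}^\infty\pi_n=1.
$$
By the Cauchy-Schwarz inequality and Lemma \ref{lem.mesh}(i),
$(S^{2n_0})_{KK}\gtrsim\sum_L((S^{n_0})_{KL})^2\gtrsim n_0^{-d}$. Hence
$R_{KK}\gtrsim\pi_0e^{2\tau n_0}n_0^{-d}$, and we can choose $n_0=n_0(\tau)$ such that
$\pi_0\le\tau R_{KK}$ for all $K$. We have
$SR-R=\sum_{n\ge1}(\pi_{n-1}-\pi_n)S^n-\pi_0I$ and $|\pi_{n-1}-\pi_n|\le2\tau\pi_n$.
Therefore $z=Rv$ satisfies, for $v\ge0$,
\begin{equation}\label{a.z}
  |Sz-z|\le3\tau z.
\end{equation}
Property (ii) follows from $v^*\lesssim Sv$, $RS\le2R$, and $\pi_0I\le R$. Property (iii)
follows from
$$
  R-I=\sum_{n=0}^\infty\Big(\sum_{k>n}\pi_k\Big)S^n(S-I),\qquad\sum_{k>n}\pi_k\le C\pi_n.
$$
Property (iv) holds since $(S^n)_{KL}=0$ for $n<\dist(K,L)$.

It remains to choose $\tau$ such that (i) holds. Let $B_n$ be the ball of radius $n$
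around $K$. It is not the whole mesh if $h\le h_0(n)$. Since $Sz\le2z$, we have
$z\le C_nz_K$ on $B_n$, where $C_n$ denotes constants independent of $\tau$. Let
$\tilde z\ge0$ be harmonic in $B_n$ and equal to $z$ outside. The walk $S$ leaves $B_n$
within $2n+1$ steps with probability at least $(c')^{2n+1}$, so its mean exit time is at
most $C_n$. By \eqref{a.z}, $|z-\tilde z|\le C_n\tau z_K$. Lemma \ref{lem.mesh}(iii),
applied to $\tilde z$, now gives $|\delta z|_K\le(Cn^{-\gamma}+C_n\tau)z_K$, with $C$
independent of $n$ and $\tau$. We choose first $n$ large and then $\tau$ small.
\end{proof}

The next lemma compares $\phi(R\rho)$ with $R\phi(\rho)$. It is the only place where the
condition $m_0>d/(d+1)$ is used.

\begin{lemma}[Commutator estimate]\label{lem.comm}
Let $m_0>d/(d+1)$. With the notation of the proof of Theorem \ref{thm.main},
$$
  \int_\Omega Q\big(Y^2+Y^{1/(1-\beta)}\big)dx+h^d\sum_{KL}\big(\delta\sqrt Q\big)^2
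  \lesssim h^d\sum_{KL}(\delta\sqrt p)^2.
$$
\end{lemma}

\begin{proof}
The assumption means that $N>d+1$, and it implies $\beta<m_0$. Fix
$\vartheta\in(\beta/m_0,1)$ and set
$$
  \varsigma=\frac{\vartheta m_0-\beta}{1-\beta}\in(0,m_0),\qquad
  Z_K=\sum_LR_{KL}^\varsigma\big(\sqrt{p_L}-\sqrt{p_K}\big)^2.
$$
By Lemmas \ref{lem.mesh}(i) and \ref{lem.R}(iv), every positive power of $R_{KL}$ is
summable in $L$, uniformly in $K$ and $h$. Telescoping along shortest paths gives
$$
  \sum_KZ_K\lesssim\sum_{n\ge1}n^{2d+1}e^{-\varsigma\tau n}\sum_{KL}(\delta\sqrt p)^2
  \lesssim\sum_{KL}(\delta\sqrt p)^2.
$$
The triangle inequality in $\ell^2$ with the weights $R_{KL}$ shows that
$(\sqrt{Q_K}-\sqrt{p_K})^2\le Z_K$. This bounds the sum of $(\delta\sqrt Q)^2$. It remains
to prove that $Q(Y^2+Y^{1/(1-\beta)})\lesssim Z_K$ on $K$.

Let first $Z_K\ge p_K$. As $\sum_LR_{KL}^{1-\vartheta}\lesssim1$, there is a cell $L$ with
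$u_K\lesssim R_{KL}^\vartheta\rho_L$. By \eqref{4.pos} and (A2), we have on $K$
$$
  \phi(\mu)\lesssim R_{KL}^{\vartheta m_0}p_L
  =(R_{KL}p_L)^\beta(R_{KL}^\varsigma p_L)^{1-\beta}\lesssim Q_K^\beta Z_K^{1-\beta}.
$$
Since $1/(1-\beta)\ge2$ and $Q_K\le4Z_K$, it follows that
$$
  Q\big(Y^2+Y^{1/(1-\beta)}\big)\lesssim Q+\big(\phi(\mu)Q^{-\beta}\big)^{1/(1-\beta)}
  \lesssim Z_K.
$$

Let now $z=Z_K/p_K<1$, and put $y_L=|\sqrt{p_L/p_K}-1|$. Then
$R_{KL}^\varsigma y_L^2\le z$, and (A2) gives
$|\rho_L/\rho_K-1|\lesssim y_L+y_L^{2/m_0}$. By \eqref{4.pos}, each value of $\mu$ on $K$
is a convex combination of the $\rho_L$ with weights at most $2R_{KL}$. Hence
$$
  \Big|\frac{\mu}{\rho_K}-1\Big|
  \lesssim\sum_L\big(R_{KL}^{1-\varsigma/2}z^{1/2}+R_{KL}^{1-\varsigma/m_0}z^{1/m_0}\big)
  \lesssim z^{1/2},
$$
and $|\phi(\mu)/p_K-1|\lesssim z^{1/2}$ by (A2). We also have $|Q_K/p_K-1|\le3z^{1/2}$
and, by Lemma \ref{lem.R}(ii), $p_K\lesssim Q_K$. Thus $Y\lesssim z^{1/2}$ and
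$Q(Y^2+Y^{1/(1-\beta)})\lesssim p_Kz=Z_K$.
\end{proof}


\section{A priori estimates}\label{sec.apriori}

In this appendix, $\rho=\rho^h$ is a solution to \eqref{1.fv} under the assumptions of
Theorem \ref{thm.main}.

\begin{lemma}[Uniform bound]\label{lem.max}
There is $M\ge1$, depending only on $\Omega$, $\phi$, $V$, $W$, $\zeta$, and $M_0$, such
that $\rho_K(t)\le M$ for all $K$ and $t\ge0$.
\end{lemma}

\begin{proof}
We use the iteration of Alikakos \cite{Ali79} and assume that $M_0\ge1$. Fix $T>0$, let
$\hat\rho=\max\{\rho,1\}$, let $M_T<\infty$ be its maximum for $t\le T$, and set
$k=M_T^{m_0-1}\le1$. By (A2), $\phi'\gtrsim k$ on $[1,M_T]$. For $l\ge2$, let
$$
  v=\hat\rho^{\,l/2},\qquad P_l=\int_\Omega\big(\hat\rho^{\,l}-l(1-\rho)_+\big)dx,\qquad
  y_l=\sup_{t\le T}\int_\Omega\hat\rho^{\,l}dx,
$$
and define $y_1\le1+|\Omega|$ in the same way. The integrand of $P_l$ has the derivative
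$l\hat\rho^{\,l-1}$ with respect to $\rho$. We use (A5) and the elementary inequalities
$$
  l\,\delta\hat\rho\,\delta(\hat\rho^{\,l-1})\ge2(\delta v)^2,\qquad
  \max\{\hat\rho_K,\hat\rho_L\}|\delta(\hat\rho^{\,l-1})|\le(v_K+v_L)|\delta v|.
$$
With some $c>0$, they yield
\begin{align*}
  P_l'&\le-2ck\sum_{KL}a_{KL}(\delta v)^2+Clh\sum_{KL}a_{KL}(v_K+v_L)|\delta v|\\
  &\le-ck\sum_{KL}a_{KL}(\delta v)^2+\frac{Cl^2}{k}\|v\|_{L^2}^2.
\end{align*}
Lemma \ref{lem.mesh}(ii), with $s$ a small multiple of $k/l$, gives
$$
  P_l'\le\frac{l^2}{k}\Big(-\|v\|_{L^2}^2+C(l/k)^dy_{l/2}^2\Big).
$$
Since $P_l\le\|v\|_{L^2}^2\le P_l+l|\Omega|$ and $y_{l/2}\ge|\Omega|$, we infer that
$y_l\le|\Omega|M_0^l+C(l/k)^dy_{l/2}^2$. Thus $z_l=\max\{y_l^{1/l},M_0\}$ satisfies
$z_l\le(C(l/k)^d)^{1/l}z_{l/2}$. Iterating over $l=2,4,8,\ldots$, we obtain
$M_T\le Ck^{-d}=CM_T^{d(1-m_0)}$. As $d(1-m_0)<1$, this bounds $M_T$ independently of $T$
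and $h$.
\end{proof}

The last estimate refines the weak $BV$ inequality of finite-volume theory \cite{EGH00}.
The entropy is adapted to the sum of the physical and the numerical diffusion, and its
total oscillation is of order $\eps_h$.

\begin{lemma}[Dissipation]\label{lem.diss}
The function $D$, defined in \eqref{4.D}, satisfies $\int_t^{t+1}D\,ds\lesssim\eps_h$ for
all $t\ge0$.
\end{lemma}

\begin{proof}
For $k\in\N$ and $0\le s\le M$, let
\begin{align*}
  w(s)&=\frac{h^2}{s}+\frac{h^2}{hs+\phi(s)},& w_k&=\min\{w,k\},\\
  \eta(s)&=\int_s^M(z-s)w_k(z)dz,& \varpi(s)&=\int_0^szw_k(z)dz.
\end{align*}
Then $\eta''=w_k$ is nonincreasing, and $0\le\eta,\varpi\lesssim\eps_h$. We orient each
pair of neighbors such that $r=\rho_K\le s=\rho_L$, and we write $q=q_{KL}$ and
$J=J(r,s,q)$. Testing \eqref{1.fv} with $\eta'(\rho)$ gives
$$
  \frac{d}{dt}\int_\Omega\eta(\rho)dx+\sum_{KL}a_{KL}\int_r^s(J-zq)w_k(z)dz
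  =\sum_K\varpi(\rho_K)\sum_{L\sim K}a_{KL}q_{KL}.
$$
The inner sum on the right equals $-\int_{\pa K\cap\pa\Omega}\na\Phi(x_K)\cdot n+O(h^d)$,
so the right-hand side is $O(\eps_h)$. By (A5), the affine function $z\mapsto J-zq$ is
nonnegative on $[r,s]$ and takes the value $\delta p=\phi(s)-\phi(r)$ there. Its maximum
is therefore at least $\max\{\delta p,|q|\delta\rho\}$, and its mean is at least half of
its maximum. Integrating in time and letting $k\to\infty$, we find that
\begin{equation}\label{b.diss}
  \int_t^{t+1}h^d\sum_{KL}(\delta p+|q|\delta\rho)\,\delta\rho\,
  \Big(\frac1s+\frac1{hs+\phi(s)}\Big)dt'\lesssim\eps_h,
\end{equation}
where the pairs with $s=0$ are omitted.

We compare the three terms of $D$ with this expression. By \eqref{2.phi},
$(\delta\sqrt p)^2\le m_1\delta p\,\delta\rho/s$. Next, $1/\omega(s)=1/s+h/\phi(s)$ shows
that $(r/s)^{m_1}\le\omega(r)/\omega(s)\le1$. Together with $\omega(s)\le s$ and
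\eqref{2.phi}, this gives
$$
  \frac{(\delta\omega(\rho))^2}{s}\le m_1^2\,\omega(s)\frac{(\delta\rho)^2}{s^2}
  \lesssim\frac{\delta p\,\delta\rho}{hs+\phi(s)}.
$$
Finally, since $|q|\lesssim h$,
$$
  \frac{q^2(\delta\rho)^2}{h^2s}\lesssim\frac{\phi(s)+|q|s}{\phi(s)+hs}\,
  \frac{(\delta\rho)^2}{s}\lesssim\frac{(\delta p+|q|\delta\rho)\,\delta\rho}{hs+\phi(s)}.
$$
The lemma now follows from \eqref{b.diss}.
\end{proof}

\end{appendix}


\end{document}
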